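\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand\Z{{\mathbb Z}}
\newcommand\R{{\mathbb R}}
\newcommand\C{{\mathbb C}}

\begin{document}

\title{Cosine functions close to a scalar cosine function: a proof by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract}: A theorem of Esterle states that a cosine function $(C(t))_{t\in\R}$ in a unital Banach algebra with $\sup_{t\in\R}\|C(t)-\cos(at)\|<2$ is a finite sum $\sum_j\cos(b_jt)p_j$, where the $p_j$ are orthogonal idempotents, and that $C(t)=\cos(at)$ when the supremum is less than $\frac{8}{3\sqrt3}$. We give a short elementary proof which uses no spectral theory. Averaging one even power of $C(t)-\cos(at)$ produces a polynomial identity, and the idempotents are then given by Lagrange interpolation.

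\smallskip
\noindent{\it Keywords: Cosine function, scalar cosine function, normed algebra, averaging, idempotent.}

\section{Introduction}

Let $A\neq\{0\}$ be a complex normed algebra with unit $1_A$; we abbreviate $\lambda 1_A$ to $\lambda$. A family $C=(C(t))_{t\in\R}$ in $A$ is called a cosine function when it solves d'Alembert's equation
\begin{equation}\label{dal}
C(0)=1_A,\qquad C(s+t)+C(s-t)=2C(s)C(t)\qquad(s,t\in\R).
\end{equation}
No continuity or measurability of $C$ is assumed. We are interested in what can be said about $C$ when
$$m:=\sup_{t\in\R}\|C(t)-\cos(at)\|$$
is small for some real number $a$.

For strongly continuous families of operators, the conclusion $C(t)=\cos(at)$ was reached by Bobrowski and Chojnacki \cite{bc} when $m<1/2$, and by Schwenninger and Zwart when $m<1$ \cite{sz1} and when $a=0$ and $m<2$ \cite{sz2}. Chojnacki \cite{c} settled the case $m<1$ in arbitrary unital normed algebras. The best constant for $a\ne0$ is $\frac{8}{3\sqrt3}$. It was found independently by Bobrowski, Chojnacki and Gregosiewicz \cite{bcg} (whose result we quote from the accounts in \cite{e,sz1}) and by Esterle \cite{e}. Esterle's main theorem \cite[Theorem 3.6]{e} also covers the whole range $m<2$: the closed algebra generated by $C$ is then isomorphic to some $\C^k$, and
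$$C(t)=\sum_{j=1}^k\cos(b_jt)p_j,$$
with orthogonal idempotents $p_j$ and distinct frequencies $b_j$ taken from the set
$$\Omega(a,m):=\Big\{b\ge0\ :\ \sup_{t\in\R}|\cos(at)-\cos(bt)|\le m\Big\}.$$

The proof in \cite{e} goes through Gelfand theory. A study of discontinuous scalar cosine functions and Kronecker's theorem show that there are finitely many characters, and the holomorphic functional calculus splits the algebra into local algebras. An arccosine calculus then shows that a bounded cosine sequence in a local algebra is scalar. The version for sequences in \cite{e2} relies on this last result too. The shorter square root argument of \cite{e1}, which also uses characters, concerns the case $a=0$.

The aim of this note is to prove Esterle's theorem, stated below as Theorem \ref{main}, without any of these tools. In Section 2 we show that if $m<2$, then for some finite set $F$
$$\prod_{b\in F}\big(C(s_b)-\cos(bs_b)\big)=0\qquad\text{for all choices of }s_b\in\R.$$
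Indeed, if $x$ denotes this product and $n$ is a suitable even integer, then $x(C(t)-\cos(at))^n$ has norm at most $m^n\|x\|$ and average $\mu x$, where $\mu>m^n$. In Section 3 we read the idempotents off this identity.

The closest earlier argument is that of Chojnacki \cite{c}, which builds on Wallen's proof \cite{w} that $\sup_n\|x^n-1_A\|<1$ forces $x=1_A$. To treat $m<1$, Chojnacki averages the square $(C(t)-\cos(at))^2$ along an arithmetic progression, after multiplying it by one factor $C(s)-\cos(as)$. This scheme and the telescoping identity \eqref{wr} below are due to him. High powers of a scalar cosine were used as weights in \cite{sz1}, also for $m<1$. We add two things. Replacing the square by a high power moves the threshold from $1$ to $2$. Using one factor for each frequency, each with its own variable, disposes of all the nonconstant terms at once and yields idempotents that do not depend on $t$.

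\section{A polynomial identity obtained by averaging}

Taking $s=0$ in \eqref{dal} shows that a cosine function is even, and exchanging $s$ and $t$ then shows that its values commute. Also $C((j+1)t)=2C(t)C(jt)-C((j-1)t)$, so that
\begin{equation}\label{cheb}
C(jt)=T_j(C(t))\qquad(j\ge0,\ t\in\R),
\end{equation}
where $T_j$ is the Chebyshev polynomial, defined by $T_j(\cos u)=\cos(ju)$.

Call a function $f:\R\to A$ \emph{telescoping} if $f(t)=G(t)-G(t-h)$ for some $h\in\R$ and some bounded function $G:\R\to A$. The next lemma is the usual averaging over boxes in an abelian group.

\begin{lemma}\label{avg}
If $z\in A$ and $f_1,\dots,f_d$ are telescoping, then
$$\|z\|\le\sup_{t\in\R}\|z+f_1(t)+\dots+f_d(t)\|.$$
\end{lemma}

\noindent Proof: Write $f_i(t)=G_i(t)-G_i(t-h_i)$, with $\|G_i(t)\|\le K$ for all $i$ and $t$. Put $t=n_1h_1+\dots+n_dh_d$ and average over $(n_1,\dots,n_d)\in\{1,\dots,N\}^d$. Summing first over $n_i$, we see that the average of $f_i$ has norm at most $2K/N$. Hence $\|z\|$ exceeds the supremum by at most $2dK/N$. Let $N\to\infty$. $\square$

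\begin{proposition}\label{id}
Let $C$ be a cosine function in $A$, let $a\ge0$, and suppose that $m:=\sup_{t\in\R}\|C(t)-\cos(at)\|<2$. Then there is a finite nonempty set $F\subset[0,\infty)$ such that, for every family $(s_b)_{b\in F}$ of real numbers,
\begin{equation}\label{prod}
\prod_{b\in F}\big(C(s_b)-\cos(bs_b)\big)=0.
\end{equation}
\end{proposition}

\noindent Proof: If $a>0$ and a set $F$ works for $t\mapsto C(t/a)$, then $aF$ works for $C$. So we may suppose that $a\in\{0,1\}$.

Fix $r\in(m,2)$. Near $(u,v)=(\pi,0)$ we have $|\cos u-\cos(av)|>r$, so this inequality holds on a proportion $\delta>0$ of the square $[0,2\pi]^2$. We can therefore fix an even integer $n\ge2$ so large that
$$\mu:=\frac1{4\pi^2}\int_0^{2\pi}\!\!\int_0^{2\pi}(\cos u-\cos(av))^n\,du\,dv\ \ge\ \delta r^n\ >\ m^n.$$
Expanding the power and linearizing, we get real numbers $\alpha_{j,l}$ with
$$(\cos u-\cos(av))^n=\sum_{j,l=0}^n\alpha_{j,l}\cos(ju)\cos(lv),\qquad\alpha_{0,0}=\mu.$$
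For fixed $v$, the polynomials $(X-\cos(av))^n$ and $\sum_{j,l}\alpha_{j,l}T_j(X)\cos(lv)$ thus agree on $[-1,1]$, so they are equal. Taking $v=t$ and $X=C(t)$, we obtain from \eqref{cheb}
\begin{equation}\label{exp}
(C(t)-\cos(at))^n=\mu+\sum_{(j,l)\ne(0,0)}\alpha_{j,l}\,C(jt)\cos(lt).
\end{equation}

Set $F=\{l/j:1\le j\le n,\ 0\le l\le n\}$, choose any real numbers $s_b$, and let $x$ be the product in \eqref{prod}. We claim that $t\mapsto x\,C(jt)\cos(lt)$ is telescoping for every pair $(j,l)\ne(0,0)$ in \eqref{exp}.

If $j=0$, take $G(t)=\frac12x\cos(lt)$ and $h=\pi/l$. If $j\ge1$, put $b=l/j$ and $s=s_b$, and write $x=y\,(C(s)-\cos(bs))$, where $y$ is the product of the other factors. Since $C$ is bounded, so is
$$W(t):=C(t+s)\cos(bt)-C(t)\cos(b(t+s)),$$
and d'Alembert's equation for $C$ and for $\cos$ gives
\begin{equation}\label{wr}
\begin{split}
W(t)-W(t-s)&=\big[C(t+s)+C(t-s)\big]\cos(bt)\\
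&\qquad-C(t)\big[\cos(b(t+s))+\cos(b(t-s))\big]\\
&=2\big(C(s)-\cos(bs)\big)C(t)\cos(bt).
\end{split}
\end{equation}
Replacing $t$ by $jt$, we see that $G(t)=\frac12yW(jt)$ and $h=s/j$ prove the claim.

Now multiply \eqref{exp} by $x$ and apply Lemma \ref{avg} with $z=\mu x$:
$$\mu\|x\|\le\sup_{t\in\R}\big\|x\,(C(t)-\cos(at))^n\big\|\le m^n\|x\|.$$
As $\mu>m^n$, we conclude that $x=0$. $\square$

\section{The structure of cosine functions within distance less than 2 of $\cos(at)$}

The decomposition of $C$ will follow from Proposition \ref{id} alone. To get the constant $\frac8{3\sqrt3}$ we also need to know the set $\Omega(a,m)$. The following description is \cite[Lemma 3.5]{e}; we include a short proof.

\begin{lemma}\label{omega}
Let $a\ge0$ and $0\le m<2$.

(i) The set $\Omega(a,m)$ is finite. More precisely, $\Omega(0,m)=\{0\}$, and for $a>0$ each element of $\Omega(a,m)$ equals $pa/q$ for some coprime odd positive integers $p,q\le\pi/\arccos(m-1)$.

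(ii) If $m<\frac8{3\sqrt3}$, then $a$ is the only element of $\Omega(a,m)$.
\end{lemma}

\noindent Proof: (i) Let $b\in\Omega(a,m)$. Since $1-\cos\pi=2$, either $a=b=0$ or $a,b>0$. In the second case put $\zeta=-e^{i\pi b/a}$. Evaluating at $t=\nu\pi/a$ gives
$$1-\operatorname{Re}\zeta^\nu=|(-1)^\nu-\cos(\nu\pi b/a)|\le m<2\qquad(\nu\in\Z).$$
So the subgroup of the unit circle generated by $\zeta$ avoids a neighbourhood of $-1$, and is therefore finite, of odd order $q$. It contains $-e^{i\pi/q}$, whence $1+\cos(\pi/q)\le m$, that is, $q\le\pi/\arccos(m-1)$. The relation $\zeta^q=1$ says that $p:=qb/a$ is an odd integer. If $d=\gcd(p,q)$, then $\zeta^{q/d}=1$, so $d=1$. Exchanging $a$ and $b$ gives the same bound for $p$.

(ii) We may suppose that $a>0$. Since $m<1+\cos(\pi/4)$, we have $p,q<4$ in (i), so $b\in\{a/3,a,3a\}$. But $\cos u-\cos(3u)=4\cos u\,(1-\cos^2u)$ equals $\frac8{3\sqrt3}$ when $\cos u=1/\sqrt3$. This excludes $a/3$ and $3a$. $\square$

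\medskip
We can now prove Esterle's theorem. Completeness of $A$ plays no role.

\begin{theorem}\label{main}
Let $C$ be a cosine function in a unital normed algebra $A$, and denote by $A_1$ the closed subalgebra that it generates. Let $a\in\R$ and put $m=\sup_{t\in\R}\|C(t)-\cos(at)1_A\|$.

(i) If $m<2$, there are distinct numbers $b_1,\dots,b_k\in\Omega(a,m)$ and nonzero pairwise orthogonal idempotents $p_1,\dots,p_k\in A_1$, with sum $1_A$, such that
$$C(t)=\sum_{j=1}^k\cos(b_jt)p_j\qquad(t\in\R).$$
Moreover $A_1$ is isomorphic to $\C^k$, and $k\le\operatorname{card}\Omega(a,m)<\infty$.

(ii) If $m<\frac8{3\sqrt3}$, then $C(t)=\cos(at)1_A$ for all $t\in\R$.
\end{theorem}

\noindent Proof: Replacing $a$ by $|a|$, we may suppose that $a\ge0$.

(i) Let $F$ be given by Proposition \ref{id}. Fix $\tau>0$ with $b\tau\le\pi$ for all $b\in F$, so that the numbers $\lambda_b=\cos(b\tau)$ are distinct. Consider the Lagrange polynomials and their values at $C(\tau)$,
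$$L_b(X)=\prod_{b'\in F\setminus\{b\}}\frac{X-\lambda_{b'}}{\lambda_b-\lambda_{b'}},\qquad e_b=L_b(C(\tau))\in A_1.$$
Since $\sum_bL_b=1$, we have $\sum_be_b=1_A$. Identity \eqref{prod}, with $s_b=t$ and $s_{b'}=\tau$ for $b'\ne b$, reads
\begin{equation}\label{eig}
C(t)e_b=\cos(bt)e_b\qquad(t\in\R,\ b\in F).
\end{equation}
Summing over $b$ gives $C(t)=\sum_b\cos(bt)e_b$. Taking $t=\tau$ in \eqref{eig} gives $e_{b'}e_b=L_{b'}(\lambda_b)e_b$, so the $e_b$ are pairwise orthogonal idempotents.

Let $p_1,\dots,p_k$ be the nonzero $e_b$, and $b_1,\dots,b_k$ their indices. The span of the $p_j$ is a subalgebra of $A_1$ isomorphic to $\C^k$. It is closed, being finite-dimensional, and it contains every $C(t)$, so it equals $A_1$. Finally, by \eqref{eig},
$$|\cos(b_jt)-\cos(at)|\,\|p_j\|=\|(C(t)-\cos(at))p_j\|\le m\|p_j\|\qquad(t\in\R).$$
Thus each $b_j$ lies in $\Omega(a,m)$, which is finite by Lemma \ref{omega}(i).

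(ii) By Lemma \ref{omega}(ii) we have $k=1$ and $b_1=a$, and so $p_1=1_A$. $\square$

\medskip
Because $\Omega(0,m)=\{0\}$ for $0\le m<2$, part (i) contains the following result of \cite{e}, proved in \cite{sz2} under strong continuity.

\begin{corollary}
The only cosine function in a unital normed algebra $A$ satisfying $\sup_{t\in\R}\|C(t)-1_A\|<2$ is the constant function $1_A$.
\end{corollary}

\end{document}
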